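# Tight bounds for randomized undirected graph exploration with pebbles and multiple agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** An agent is placed in an unknown undirected graph with anonymous vertices and locally labeled edges. It has to visit every vertex and then stop. Disser, Hackfeld and Klimm showed that a deterministic agent with constant memory needs $\Theta(\log\log n)$ pebbles for this task on $n$-vertex graphs, and that a team of such agents needs $\Theta(\log\log n)$ members. We determine both numbers exactly for randomized agents that may err with a small fixed probability. Two pebbles are necessary and sufficient for a finite agent on graphs of bounded degree, and three finite agents are necessary and sufficient on all graphs.

Our algorithm does not know $n$, runs in expected polynomial time and stops at the starting vertex. For maximum degree $\Delta$ it needs either $\log\Delta+O(1)$ bits of memory or a third pebble. We further show that, on graphs of bounded degree, a finite randomized agent with finitely many pebbles can decide every property that is decidable in randomized logarithmic space, in time exponential in the diameter. For the lower bound we construct, for any two finite agents, a cubic graph on which they succeed with arbitrarily small probability, however much time they take.

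## 1 Introduction

Exploring an unknown graph with little memory is a basic model of space-bounded computation, and one of the oldest tests of what randomness can do in small space. Aleliunas et al. [1] showed that a random walk visits all vertices of an undirected graph in expected polynomial time. Reingold [20] later removed the randomness with $O(\log n)$ bits of memory, which a deterministic agent without further help also needs [14].

Below logarithmic memory, an agent must rely on pebbles that it can drop and retrieve, or on other agents. Rollik [21] proved that no finite team of deterministic finite automata explores all graphs. Disser, Hackfeld and Klimm [11] found the precise rate. With $O(\log\log n)$ pebbles and constant memory, an agent can explore any graph in polynomial time and stop. Conversely, $\Omega(\log\log n)$ pebbles or agents are needed even with $(\log n)^{1-\eta}$ bits of memory each, for any fixed $\eta>0$.

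These bounds concern deterministic agents. A random walk needs no memory to visit all vertices, but it does not know when it has done so. The usual remedy is to count steps, which requires a bound on $n$ and a counter that grows with $n$. The question for randomized agents is therefore how many pebbles are needed to explore *and stop*, and what else the agent can then compute.

### 1.1 Our results

We give the exact number of pebbles and the exact number of agents. Throughout, $\varepsilon>0$ is an arbitrary fixed error probability, and the agents know nothing about the size of the graph.

#### 1.1.1 Results for exploration with pebbles

We give an agent with two pebbles and $\log\Delta+O(1)$ bits of memory that stops after an expected polynomial number of steps and has visited all vertices with probability at least $1-\varepsilon$ (Theorem 6). One of the pebbles never moves. With a third pebble, constant memory suffices for all degrees (Corollary 7). One pebble is not enough: every finite agent with one pebble succeeds with probability below $\varepsilon$ on some cubic graph (Corollary 17). Together with [11], this separates randomized from deterministic exploration unconditionally, by $2$ against $\Theta(\log\log n)$ pebbles.

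The collapse is not confined to exploration. On graphs of bounded degree, every property in $\mathsf{BPL}$ can be decided with error at most $\varepsilon$ by a finite randomized agent with finitely many pebbles (Theorem 11). For example, such an agent can decide whether the number of vertices is prime. The deterministic algorithm of [11] obtains logarithmic memory from a recursion of depth $\log\log n$ that spends pebbles on every level. Our simulation has no such recursion.

We leave two questions open. We do not know whether two pebbles and constant memory suffice when the degree is unbounded. Also, the simulation in Theorem 11 takes time exponential in the diameter, and we do not know whether polynomial time is possible.

#### 1.1.2 Results for multi-agent exploration

Three randomized agents with constant memory explore every graph, of any degree, in expected polynomial time and stop with error at most $\varepsilon$ (Corollary 7). Two finite agents cannot do this, even on cubic graphs, with unlimited time, and with joint random choices whenever they meet (Theorem 16).

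### 1.2 Related work

The first results on pebbles concern mazes, that is, subgraphs of the plane grid in which the agent has a compass. Blum and Sakoda [6] showed that a finite automaton with a few pebbles explores every maze. Blum and Kozen [5] reduced their number to two, and Hoffmann [16] proved that one is too few. We find the same threshold for general graphs of bounded degree, with randomness in place of the compass. Stopping when several random walkers meet again is a simple idea for which we claim no credit. As far as we recall, Blum and Sakoda already consider probabilistic automata with a few pebbles for three-dimensional mazes. Our contributions are the exact thresholds and the simulation of logarithmic space.

For general graphs, the closest work is [11]. Cook and Rackoff [9] proved that deterministic finite automata cannot decide undirected connectivity even if their pebbles may jump to one another. Diks et al. [10] showed that the requirement to stop rules out constant memory without pebbles already on trees. Etessami and Immerman [13] and Hofmann and Ramyaa [17] studied when local port numbers allow one to define an order on the vertices, using transitive closure logic and nondeterministic pebble automata, respectively.

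Randomized finite agents have also been studied on infinite grids. Cohen et al. [8] showed that three of them are needed to reach every cell of $\mathbb Z^2$ in finite expected time. There the graph is fixed and the agents need not stop. In directed graphs, two randomized robots with unrestricted memory can learn the graph without knowing its size [4], while a single robot needs $\Theta(\log\log n)$ pebbles to do so in polynomial time [3]. If vertices have identifiers and memory is free, the natural measure is the competitive ratio, which was recently shown to be constant [2].

### 1.3 Techniques and outline of the paper

In § 2 we define the model and recall the facts on electrical networks that we use.

In § 3.1 we give the exploration algorithm. One pebble marks the start, the other performs a Markov chain, and the agent stops with small probability whenever the two coincide. A simple random walk would return to the start too often. We therefore accept a move of the pebble only if two test walks return to it before they are absorbed at the start. This is a Metropolis-type filter, as used for faster exploration in [18], and it is related to Doob's $h$-transform. It gives each edge the square of the Green function as its conductance. In the resulting network every vertex has effective resistance at most $4$ to the start, whatever the graph.

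In § 3.2 we store numbers in pebble positions. A vertex represents the logarithm of the probability that a short random walk reaches it. The agent can add and compare such values up to a constant error, using races between rare events in the manner of Freivalds [15]. This suffices to build exact counters, to measure distances, and finally to order the vertices.

In § 4 we prove the lower bound. We construct a $\mathbb Z^2$-periodic graph in which neither agent has a drift, and in which each agent is either confined or free to move in two dimensions. Such a graph exists because a cubic graph of large girth has more independent cycles than the agents impose constraints. A count of this kind is used in constructions of infinite torsion groups [22]. We then show that wrapping the periodic graph around a large torus gives the agents no new way to stop.

## 2 Terminology and model

### 2.1 The graph

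Let $G=(V,E)$ be a finite, simple, connected, undirected graph with $n$ vertices, $m$ edges, maximum degree at most $\Delta$ and diameter $D$. Vertices carry no names. The edges at a vertex $v$ have distinct port numbers $0,\dots,\deg(v)-1$. All agents start at a vertex $a$. We write $d(u,v)$ for the distance.

### 2.2 The agents

We use the model of [11] with random transitions. An agent has a finite set of states, some of which are halting, and its memory is the logarithm of their number. It may own distinguishable pebbles. In each step it observes:

- its state and the degree of its vertex,
- the port through which it last entered that vertex, which does not change while it waits,
- the pebbles it carries and the pebbles at its vertex.

These observations determine a probability distribution. From it the agent draws its next state, the pebbles to drop and pick up, and a port to traverse or the decision to wait. All probabilities are rational and independent of $G$. A halted agent waits forever.

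The agents of a team move synchronously and have independent coins. Each also observes the states of the agents at its vertex. A run *succeeds* if all agents halt and every vertex has been visited by then.

### 2.3 Relationship between agent models

A randomized agent can always find its pebbles again, so it can use them as variables.

**Lemma 1.** *An agent can treat its pebbles as variables that hold vertices. It can move a variable along a port stored in its state, read the degree of a variable, copy a variable, and test two variables for equality. Each such operation takes $O(mn)$ expected steps and constant additional memory.*

*Proof.* Each operation requires finding at most two pebbles. A simple random walk reaches any given vertex in at most $2mn$ expected steps [1]. ∎

For the lower bound we use a more general model. A *pair* consists of two tokens with finitely many states each. On different vertices they act as independent agents. On the same vertex they draw their next states and moves jointly, from a rational distribution that may depend on the degree and on both states and entry ports. Some combinations of states are *terminal*. A run succeeds if a terminal combination occurs and all vertices have been visited when it first does.

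**Lemma 2.** *A team of two agents is a pair, and so is an agent with one pebble.*

*Proof.* For a team, call a combination terminal if both states are halting. For an agent with a pebble, let the second token be the pebble. It waits when it is alone, its state records whether it is carried, and it moves with the agent if so. A combination is terminal if the agent's state is halting. ∎

### 2.4 Random walks and networks

A *network* is a finite connected graph, possibly with loops, with a positive conductance $c(e)$ on each edge. Let $\pi(x)$ be the total conductance at $x$, where a loop counts once. The random walk leaves $x$ along $e$ with probability $c(e)/\pi(x)$. Fix a sink $\partial$. The *Green function* $g(x,y)$ is the expected number of visits to $y$ before $\partial$, starting from $x$ and including time $0$, divided by $\pi(y)$. We use the following standard facts [19, Chapter 2].

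- **(N1)** The function $g$ is symmetric, and $g(\cdot,t)$ is the voltage of the unit current from $t$ to $\partial$, with voltage $0$ at $\partial$. In particular, $g(t,t)$ is the effective resistance between $t$ and $\partial$. No edge carries a current larger than $1$.
- **(N2)** The walk from $x$ visits $t$ before $\partial$ with probability $g(x,t)/g(t,t)$. If it does, the number of its visits to $t$ is geometric with mean $\pi(t)g(t,t)$.
- **(N3)** The effective resistance between two vertices is at most $\sum_e i(e)^2/c(e)$ for every unit flow $i$ between them.

## 3 Exploration algorithms

### 3.1 Exploration with two pebbles

Let $G^+$ be $G$ with an imaginary vertex $\partial$ joined to $a$ by one edge, and let $\deg^+$ be the degree in $G^+$. The *leaky walk* is the simple random walk on $G^+$, stopped at $\partial$. An agent with a pebble on $a$ can perform it: at $a$, it declares the walk stopped with probability $1/\deg^+(a)$. Let $g$ be the Green function of $G^+$ with unit conductances, and let $R(x)=g(x,x)$.

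**Lemma 3.** *For all $x,t\in V$ we have $g(a,t)=1$ and $1\le g(x,t)\le R(x)\le n$. For every edge $xy\in E$ we have $g(x,y)\ge R(x)/2$.*

*Proof.* The whole current from $t$ passes through the edge $a\partial$, so $g(a,t)=1$. A walk from $x$ reaches $a$ before $\partial$, so it visits $t$ at least as likely as a walk from $a$. By (N2), $g(x,t)\ge g(a,t)=1$. Symmetry and (N2) give $g(x,t)=g(t,x)\le R(x)$. The resistance $R(x)$ is at most the distance from $x$ to $\partial$, which is at most $n$.

In the unit current from $x$, the edge $xy$ carries $R(x)-g(x,y)\le1$. Hence $g(x,y)\ge\max\{1,R(x)-1\}\ge R(x)/2$. ∎

The following bound is the reason why the algorithm works.

**Lemma 4.** *Give each edge $xy\in E$ the conductance $c(x,y)=g(x,y)^2$. Then the effective resistance between $a$ and any vertex $t$ is at most $4$.*

*Proof.* Let $t\ne a$ and $v(x)=g(x,t)$. By (N1), the values $i(x,y)=v(x)-v(y)$ on the edges of $G$ form a unit flow from $t$ to $a$. Lemma 3 gives $g(x,y)\ge R(x)/2\ge v(x)/2$, and likewise $g(x,y)\ge v(y)/2$. Therefore
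$$
\sum_{xy\in E}\frac{i(x,y)^2}{c(x,y)}
\le 4\sum_{xy\in E}\frac{i(x,y)\,(v(x)-v(y))}{v(x)v(y)}
=4\sum_{xy\in E} i(x,y)\Big(\frac1{v(y)}-\frac1{v(x)}\Big).
$$
By flow conservation, the last sum equals $1/v(a)-1/v(t)\le1$. The claim follows from (N3). ∎

The algorithm has a rational parameter $\delta\in(0,1)$. The agent drops its pebbles $A$ and $B$ on $a$ and never moves $A$ again. It then repeats the following round, in which $x$ denotes the position of $B$. It always finds a pebble by a simple random walk.

**Algorithm 1 (one round).**

1. Find $A$, perform a leaky walk from $a$ until it stops, and find $B$. We call this leaky walk a *tour*.
2. Choose a uniformly random neighbor $y$ of $x$ in $G^+$. If $y=\partial$, halt with probability $\delta$ and otherwise end the round.
3. Perform the following *test* twice. Move from $x$ to $y$ and perform a leaky walk until it reaches $x$ or stops. If it stops, find $B$ and end the round.
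4. If both tests reached $x$, carry $B$ to $y$.

Let $\mathcal N$ be the following network on $G^+$. The edges of $G$ have the conductances of Lemma 4, and the edge $a\partial$ has conductance $\delta$. Loops raise the total conductance at each $x\in V$ to
$$\pi(x)=\deg^+(x)\,R(x)^2 .$$
This is possible because $g(x,y)\le R(x)$ and $R(a)=1$.

**Lemma 5.** *The positions of $B$ at the beginning of the rounds form the random walk on $\mathcal N$ from $a$. The agent halts when this walk moves to $\partial$.*

*Proof.* By (N2), a test reaches $x$ with probability $g(x,y)/R(x)$. So $B$ moves from $x$ to a neighbor $y\in V$ with probability
$$\frac1{\deg^+(x)}\Big(\frac{g(x,y)}{R(x)}\Big)^2=\frac{c(x,y)}{\pi(x)} .$$
If $x=a$, the agent halts with probability $\delta/\deg^+(a)=\delta/\pi(a)$. In all other cases $B$ stays at $x$. ∎

**Theorem 6.** *For every $\varepsilon\in(0,1)$ and $\Delta$, there is a randomized agent with two pebbles and $\log\Delta+O(1)$ bits of memory with the following properties. On every graph of maximum degree at most $\Delta$, it halts at the starting vertex, where both pebbles then lie, after an expected number of $O(m^2n^3\varepsilon^{-1}\log(2/\varepsilon))$ steps. With probability at least $1-\varepsilon$ it has visited all vertices.*

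*Proof.* Let $\theta=8+4\ln(2/\varepsilon)$. Choose a rational $\delta$ between $\varepsilon/(8(4+\theta))$ and $\varepsilon/(4(4+\theta))$, and run Algorithm 1. Apart from constantly many control states, the agent stores only the port at $x$ that leads to $y$.

Let $g'$ be the Green function of $\mathcal N$. Since $\partial$ is attached to $a$ by a single edge of conductance $\delta$, (N1) and Lemma 4 give
$$g'(a,t)=1/\delta\qquad\text{and}\qquad 1/\delta\le g'(t,t)\le 1/\delta+4\qquad\text{for all }t\in V.$$
Let $N_t$ be the number of rounds that begin with $B$ at $t$. Put $T=\sum_tN_t$ and $\Pi=\sum_t\pi(t)$.

*Running time.* We have $\mathbb E[T]=\Pi/\delta\le(2m+1)n^2/\delta$. A round consists of at most six walks, each of expected length $O(mn)$ regardless of the past. This gives the time bound. The agent halts only when it is at $a$ together with $B$.

*The number of rounds is large.* By (N2), $N_t=0$ has probability at most $4\delta$. Otherwise $N_t$ is geometric with mean at least $\pi(t)/\delta$. Hence
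$$\Pr[N_t<\theta\pi(t)]\le(4+\theta)\delta .$$
Call $t$ *neglected* if this event occurs. By Markov's inequality, the neglected vertices have total $\pi$-weight at least $\Pi/2$ with probability at most $2(4+\theta)\delta\le\varepsilon/2$. If they do not, then $T\ge\theta\Pi/2$.

*Many tours visit all vertices.* Let $R^*=\max_tR(t)$. Think of the tours as an infinite sequence of independent leaky walks from $a$, of which the agent performs the first $T$. By (N2) and Lemma 3, each visits $t$ with probability $1/R(t)\ge1/R^*$. Moreover, $\Pi\ge\max\{n,(R^*)^2\}\ge\sqrt n\,R^*$. So the first $\lceil\theta\Pi/2\rceil$ tours miss some vertex with probability at most
$$
n\,e^{-\theta\Pi/(2R^*)}\le n\,e^{-\theta\sqrt n/2}\le n\,e^{-2\sqrt n}\,e^{-\theta/4}\le\varepsilon/2 .
$$
Adding the two error probabilities proves the theorem. ∎

The port leading to $y$ can be stored outside the agent.

**Corollary 7.** *On graphs of arbitrary degree, the guarantees of Theorem 6 are achieved by an agent with constant memory and three pebbles, and by a team of three agents with constant memory.*

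*Proof.* A third pebble can mark $y$ for the duration of a round. The agent finds it whenever it has to go to $y$, and picks it up when the round ends.

In a team, the first agent stays at $a$, the second plays the role of $B$, and the third performs the walks. The second agent chooses $y$ and moves there. From then on its entry port identifies the edge $xy$, so it can shuttle between $x$ and $y$ without using memory. For each test, it waits at $y$ until the third agent has found it and then steps back to $x$. The third agent starts the test one step later and afterwards reports the outcome at $x$ through its state.

In both variants, a round gains a constant number of walks of expected length $O(mn)$. ∎

**Remark 1.** If a target vertex is recognizable, the agent decides whether it lies in the component of $a$, with one-sided error and in expected polynomial time. Thus the lower bound of Cook and Rackoff [9] for finite jumping automata fails once they can toss coins.

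### 3.2 Simulating logarithmic space

In this subsection $\Delta$ is a constant, and we use pebbles as variables by Lemma 1. One variable always holds $a$.

In a *random step*, a variable draws a number uniformly from $\{0,\dots,\Delta\}$. It moves along that port if the port exists, and stays otherwise. A *probe* starts at $a$ and makes random steps, but stops with probability $1/2$ before each of them. Let $\gamma(x)$ be the probability that a probe visits $x$. Put $\beta=2(\Delta+1)$ and define the *value* of $x$ as
$$\varphi(x)=-\log_\beta\gamma(x).$$
We have $\gamma(a)=1$ and $\gamma(x)\le2^{-d(a,x)}$, and $\gamma(y)\ge\gamma(x)/\beta$ for adjacent $x,y$. Hence the values of adjacent vertices differ by at most $1$, and
$$d(a,x)/\log_2\beta\le\varphi(x)\le d(a,x).$$

The simulation proceeds in stages. In stage $r$, a variable holds a vertex $w$ with $d(a,w)=r$. We write $\Phi=\varphi(w)=\Theta(r)$.

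We call a procedure *reliable* if, for every constant $C$ and all sufficiently large $r$, it can be made to return a correct result within $2^{O(r)}$ operations with probability at least $1-2^{-Cr}$. The number of states and the hidden constants may depend on $C$, but the number of pebbles may not. By Markov's inequality, it is enough to bound the expected number of operations by $2^{O(r)}$.

Reliable procedures compose. Suppose a procedure is reliable when its subroutines give arbitrary correct answers. It makes at most $2^{C'r}$ calls for some constant $C'$, so we may implement reliable subroutines with error $2^{-(C+C'+1)r}$. We only nest procedures to a constant depth.

A *sum* consists of a bounded number of values of variables and a nonnegative integer constant.

**Lemma 8.** *The following procedures are reliable.*

1. *$\mathrm{Compare}(L,L')$, for sums $L,L'$ with $\min\{L,L'\}=O(r)$. It answers yes if $L\le L'-1$ and no if $L\ge L'+1$. Otherwise it may give either answer.*
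2. *$\mathrm{Assign}(L)$, for a sum $L\le\Phi$. It returns a vertex $x$ with $|\varphi(x)-L|<3$.*

*Proof.* (1) With one probe per term, the agent can sample events of probabilities $p=\beta^{-L}$ and $p'=\beta^{-L'}$. In a *race* between two events, it repeatedly picks one of them by a fair coin and samples it, until the sampled event occurs. That event wins. The odds of this race are $p:p'$, and it takes $2^{O(r)}$ expected operations.

A *marathon* for one of the two events consists of $C$ successive probes, each run until it visits $w$. A race is held before each of their steps. The marathon succeeds if all $C$ probes reach $w$ and the chosen event wins every race. If that event wins a race with probability $\sigma$, the marathon succeeds with probability
$$\sum_{\ell\ge Cr}P_\ell\,\sigma^\ell ,$$
where $P_\ell$ is the probability that the $C$ probes all reach $w$ and use $\ell$ steps in total.

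Finally, hold a race between the successes of the two marathons, and answer yes if the marathon for $L$ wins. If $L\le L'-1$, then $p\ge\beta p'$, so the odds of a yes are at least $\beta^{Cr}:1$. The case $L\ge L'+1$ is symmetric. One of the marathons has $\sigma\ge1/2$, and $P_{Cr}\ge\beta^{-Cr}$. It therefore succeeds with probability at least $(2\beta)^{-Cr}$, and the expected number of operations is $2^{O(r)}$.

(2) Repeatedly let $x$ be the endpoint of a probe, until $\mathrm{Compare}(\varphi(x),L+2)$ and $\mathrm{Compare}(L,\varphi(x)+2)$ both answer yes. Then $|\varphi(x)-L|<3$. Some vertex on a shortest path from $a$ to $w$ has a value within $1$ of $L$. It passes both comparisons, and each probe ends there with probability at least $\beta^{-r}/2$. ∎

These operations are inexact, but they support exact counting in units much larger than their error.

**Lemma 9.** *With a constant number of pebbles, the agent can reliably maintain counters that hold all integers from $0$ to $r+1$ and can be reset, incremented and compared.*

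*Proof.* We first choose the unit. Let $u$ and $u'$ both be results of $\mathrm{Assign}(1000)$. While $\mathrm{Compare}(4\varphi(u')+1,\Phi)$ answers yes, replace $u$ by $\mathrm{Assign}(2\varphi(u))$ and $u'$ by $\mathrm{Assign}(4\varphi(u'))$. After $i$ iterations, induction gives
$$|\varphi(u)-1000\cdot2^i|\le6\cdot2^i-3,\qquad |\varphi(u')-1000\cdot4^i|\le4\cdot4^i-1 .$$
A yes implies $2\varphi(u)\le4\varphi(u')<\Phi$, so all calls are admissible. At the end, $\varphi(u')<\Phi+3$ and $4\varphi(u')>\Phi-2$. With $k=2^i$ and $U=\varphi(u)$, we obtain
$$994k\le U\le1006k,\qquad 993k^2\le\Phi\le4018k^2 .$$

A vertex $x$ *represents* the integer $j$ if $|\varphi(x)-jU|\le3j$. The vertex $a$ represents $0$. If $x$ represents $j$ and $\varphi(x)+U\le\Phi$, then $\mathrm{Assign}(\varphi(x)+U)$ represents $j+1$.

Starting from $x=a$, increment as long as $\mathrm{Compare}(2\varphi(x)+2U,\Phi)$ answers yes. Let $M$ be the integer reached, and keep its representative. For every $j<M$ the answer was yes, so
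$$j(U-3)+U<(\Phi+1)/2 .$$
In particular, $M<3k$. The final no gives $(M+1)(U+3)>(\Phi-1)/2$, so $M+1>k/3$. Any representative $x$ of an integer $j<M$ satisfies $\varphi(x)+U<(\Phi+1)/2+18k\le\Phi$, so it can be incremented.

Now let $x,x'$ represent $j,j'\le M$. Then $2\varphi(x')-2\varphi(x)-U$ differs from $(2(j'-j)-1)U$ by at most $36k$. Hence $\mathrm{Compare}(2\varphi(x)+U,2\varphi(x'))$ answers yes exactly if $j<j'$.

We thus have exact digits in base $M+1=\Theta(\sqrt r)$. Three digits form a counter of the required range. ∎

For a vertex $y$, take the lexicographically first among the shortest port sequences that lead from $a$ to $y$. We order the vertices by these sequences, first by length and then lexicographically. This is the *canonical order*.

**Lemma 10.** *In stage $r$, the agent can reliably find a vertex at distance $r+1$ from $a$ or conclude that there is none. If there is none, it can reliably compute the successor of any vertex in the canonical order or conclude that the vertex is last.*

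*Proof.* For a constant $C$, a *timer* runs $C$ probes and fires if all of them visit $w$. This has probability between $\beta^{-Cr}$ and $2^{-Cr}$. Suppose a trial succeeds with probability at least $\beta^{-(r+1)}$, and we alternate trials with timers until a timer fires. This takes $2^{O(r)}$ trials in expectation, and all of them fail with probability at most $2^{-Cr}\beta^{r+1}$. For large $C$, this is a reliable way to search.

A walk of $j\le r+1$ random steps can be performed with a counter. It ends at any given vertex within distance $j$ of its start with probability at least $\beta^{-(r+1)}$. Searching with such walks therefore decides reliably whether $d(x,y)\le j$. So the agent can compute distances up to $r+1$, including $r=d(a,w)$ itself. It then searches the endpoints of walks of $r+1$ random steps from $a$ for one at distance $r+1$.

Suppose there is none. To compare two vertices in the canonical order, compare their distances from $a$. If these agree, generate the two port sequences in parallel, always taking the smallest port that decreases the distance to the respective vertex. To find the successor of $y$, search the endpoints of walks of $r$ random steps from $a$, and keep the smallest one that is larger than $y$. ∎

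A *property* is a set of port-labeled graphs with a starting vertex that is closed under renaming vertices. It is in $\mathsf{BPL}$ if a probabilistic Turing machine decides it with bounded error, in logarithmic space and polynomial time, from an adjacency table.

**Theorem 11.** *For every $\Delta$, every $\varepsilon>0$ and every property in $\mathsf{BPL}$, there is a finite randomized agent with finitely many pebbles that does the following on every graph of maximum degree at most $\Delta$. With probability at least $1-\varepsilon$, it halts within $2^{O(D)}$ steps in a state that correctly tells whether the graph has the property.*

*Proof.* Let $r_0$ be a sufficiently large constant. The agent follows all port sequences of length at most $r_0+1$ from $a$ and compares their endpoints. It either finds a vertex at distance $r_0$ or learns the whole graph. In the second case the graph is one of finitely many, and the answer is stored in the agent.

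In the first case, it runs the stages $r=r_0,r_0+1,\dots$, using Lemma 10 to advance $w$, until no more distant vertex exists. Then $n=2^{O(r)}$, and the agent can compute successors in the canonical order.

A pebble on the $j$-th vertex now represents $j$. This gives counters of range $n$ with reset, increment and equality test, and constantly many of them simulate a logarithmic work tape. The agent reads the adjacency table for the canonical numbering by moving a pebble along a port and determining the rank of the endpoint. The simulation takes $n^{O(1)}=2^{O(r)}$ successor computations. We repeat it a constant number of times to reduce the error of the machine to $\varepsilon/3$.

Implement stage $r$, including the final simulation, with error at most $2^{-r}$. For large $r_0$, these errors sum to at most $\varepsilon/3$. If none occurs, there are $2^{O(D)}$ operations, each taking $O(mn)=2^{O(D)}$ expected steps. By Markov's inequality, the time bound fails with additional probability at most $\varepsilon/3$. ∎

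## 4 Lower bound for collaborating agents

Fix a pair. We only use cubic graphs with a proper edge coloring by $\{0,1,2\}$, where the color of an edge is its port number at both ends. We include the entry port in the state of each token. Let $Q$ be the disjoint union of the two resulting state sets, and let $K=|Q|$.

Let $H$ be a connected, properly colored cubic graph of girth at least $10K$, and let $h$ be its number of vertices. Cubic graphs of arbitrarily large girth exist [12]. A component of the bipartite double cover of such a graph can be colored by Kőnig's theorem.

A token that never meets the other one performs a Markov chain on $V(H)\times Q$. We call it the *lone chain* and view it as a directed graph with an arc for each transition of positive probability.

Assign a vector in $\mathbb Z^2$ to each oriented edge of $H$, with opposite vectors for opposite orientations. The *displacement* of a walk is the sum of the vectors along it. The assignment defines a periodic graph $X$ on $V(H)\times\mathbb Z^2$, in which traversing an edge adds its vector to the second coordinate. Reducing this coordinate modulo $N$ gives a graph $X_N$ with $hN^2$ vertices. All these graphs are cubic and properly colored.

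For a node $s$ of the lone chain, let $\Lambda(s)$ be the set of displacements of closed walks at $s$, including the empty walk.

**Lemma 12.** *The vectors can be chosen such that the following hold.*

1. *The graph $X$ is connected.*
2. *Under every stationary distribution of the lone chain, the expected displacement of a step is zero.*
3. *Every $\Lambda(s)$ is either $\{0\}$ or a subgroup of finite index in $\mathbb Z^2$.*
4. *If $s$ lies on a nonempty closed walk, then it lies on one with displacement zero.*

*Proof.* Let $Z$ be the rational cycle space of $H$. It has dimension $h/2+1$. For a strongly connected component $S$ of the lone chain, let $Z_S\subseteq Z$ be the span of the projections of its closed walks. If $Z_S\neq0$, then the projection of $S$ contains a cycle of $H$, so $S$ has at least $10K$ nodes. The lone chain has $hK$ nodes, so there are at most $h/10$ such components.

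For every component $S$ that contains an arc, choose a rational circulation $f_S$ that is positive on all its arcs. If no arc leaves $S$, take the stationary flow, which is rational because the transition probabilities are. Let $W\subseteq Z$ be the span of the projections of all $f_S$. The projection of $f_S$ lies in $Z_S$, so $\dim W\le h/10$.

While there is a component $S$ for which $(Z_S+W)/W$ has dimension exactly one, replace $W$ by $Z_S+W$. Each component is used at most once. In the end $\dim W\le h/5$, so $\dim Z/W\ge2$. Moreover, every $Z_S$ is either contained in $W$ or has dimension at least two modulo $W$.

Choose a linear map $\xi\colon Z\to\mathbb Q^2$ that vanishes on $W$ and has rank two on $Z$ and on every $Z_S\not\subseteq W$. Such a map exists, because it suffices to avoid the zeros of finitely many nonzero determinants in its coefficients. After a change of basis in $\mathbb Q^2$, it maps the integer cycles of $H$ onto $\mathbb Z^2$. Assign the zero vector to the edges of a spanning tree, and assign to every other edge the image of its fundamental cycle. Then every closed walk has the displacement given by $\xi$. Since all of $\mathbb Z^2$ occurs, (1) follows.

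Every $f_S$ has total displacement zero. A stationary distribution is a mixture of those of the components that no arc leaves, which proves (2).

Let $s$ lie in a component $S$ with an arc, and scale $f_S$ to be integral. An Euler tour of $f_S$ proves (4). For any closed walk at $s$, subtracting it from a large multiple of $f_S$ leaves a positive integral circulation. An Euler tour of this circulation is a closed walk at $s$ with the opposite displacement. Hence $\Lambda(s)$ is a group. It spans $\xi(Z_S)$, because every closed walk in $S$ is a difference of two closed walks at $s$. Its rank is therefore zero or two. If $s$ lies on no nonempty closed walk, then $\Lambda(s)=\{0\}$. This proves (3). ∎

We fix these vectors and run the pair on $X$. Up to translation, a *configuration* $(\omega,z)$ has two parts. The *phase* $\omega$ consists of the nodes of the two tokens in the lone chain, and ranges over a finite set $\Omega$. The *offset* $z\in\mathbb Z^2$ is the difference of their second coordinates. A phase is terminal if its states are.

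When $z\ne0$, the tokens are on different vertices and move independently. The *free chain* is the chain on $\Omega\times\mathbb Z^2$ in which they always do so, even when $z=0$. It is invariant under shifts of the offset. A *free path* is a path of positive probability in this chain. Configurations on $X_N$ are defined in the same way, with offsets modulo $N$.

Call a phase *confined* if every free path from this phase back to itself leaves the offset unchanged. Otherwise call it *mobile*.

**Lemma 13.** *There is an integer $P\ge1$ such that, for every mobile phase $\omega$ and every $y\in P\mathbb Z^2$, some free path from $\omega$ back to $\omega$ changes the offset by $y$.*

*Proof.* Let $\omega=(s_1,s_2)$ be mobile. Both nodes lie on nonempty closed walks, and by symmetry we may assume $\Lambda(s_1)\ne\{0\}$. By Lemma 12, the group $\Lambda(s_1)$ has finite index, and $s_2$ lies on a closed walk of some length $\ell\ge1$ with displacement zero.

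Take any closed walk at $s_1$, of length $\ell'$. Let the first token repeat it $\ell$ times while the second repeats its walk $\ell'$ times. This realizes every element of $\ell\Lambda(s_1)$ as a change of offset. The group $\ell\Lambda(s_1)$ contains $P_\omega\mathbb Z^2$ for some $P_\omega\ge1$. Let $P$ be a common multiple of these numbers. ∎

The absence of drift keeps the tokens from separating for good.

**Lemma 14.** *On $X$, the pair almost surely visits some configuration infinitely often.*

*Proof.* Consider the free chain first. Its phase almost surely ends up in a recurrent class. Fix a phase in that class. The offsets at the successive visits to this phase form a random walk on $\mathbb Z^2$ with independent, identically distributed increments. These have finite variance, since return times in a finite irreducible chain have exponential tails.

The mean increment is the expected return time multiplied by the expected change of offset in one step under the stationary distribution of the class. Both marginals of that distribution are stationary for the lone chain, so the mean is zero by Lemma 12. A random walk on $\mathbb Z^2$ with mean zero and finite variance is recurrent [7]. This proves the claim for the free chain, from any starting configuration.

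If the actual offset is zero infinitely often, the claim holds because $\Omega$ is finite. Otherwise, from some time on, the trajectory agrees with that of a free chain started at that time. There are countably many such times, so the claim follows. ∎

Next we show that a path around the torus can be replaced by one in the plane. We use the maximum norm. Let $\lambda\ge1$ bound the change of offset in one step. For each mobile phase, fix four paths from Lemma 13 that change the offset by $(\pm P,0)$ and $(0,\pm P)$. Let $\rho$ bound how far the offset moves from its initial value along any of them.

**Lemma 15.** *Let $b\ge\rho$, and let $N>2b+(|\Omega|+2)\lambda$ be a multiple of $P$. Suppose a free path leads from $(\omega,z)$ with $\|z\|\le b$ to $(\omega',z')$ with $z'\in N\mathbb Z^2\setminus\{0\}$, and none of its earlier offsets lies in $N\mathbb Z^2$. Then there is a free path from $(\omega,z)$ to $(\omega',0)$ none of whose earlier offsets is $0$.*

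*Proof.* Take the last configuration of the path whose offset has norm at most $b$. Take the first configuration after it whose offset is within distance $b$ of $z'$. Along the subpath strictly between these two, the offset changes by at least $N-2b-2\lambda>|\Omega|\lambda$.

If all phases on this subpath were confined, we could delete its closed subwalks without affecting the total change. Fewer than $|\Omega|$ steps would remain, which is impossible. So the path contains a configuration $(\omega^*,z^*)$ with $\omega^*$ mobile, $\|z^*\|>b$ and $\|z^*-z'\|>b$.

The points of the grid $z^*+P\mathbb Z^2$ that have norm greater than $b$ are connected by steps $(\pm P,0)$ and $(0,\pm P)$. They include $z^*$ and $z^*-z'$. Realizing each step by one of the four fixed paths gives a free path from $(\omega^*,z^*)$ to $(\omega^*,z^*-z')$. It avoids the offset $0$ because $b\ge\rho$.

Now follow the original path up to $(\omega^*,z^*)$, then this new path, and then the rest of the original path shifted by $-z'$. The shifted part reaches the offset $0$ only at its end, since the original path reaches $z'$ only at its end. ∎

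**Theorem 16.** *For every pair and every $\varepsilon>0$, there is a connected cubic graph on which the pair succeeds with probability at most $\varepsilon$.*

*Proof.* Call a configuration on $X$ *dead* if no terminal phase can be reached from it. If a configuration that is not dead is visited infinitely often, then a terminal phase occurs almost surely. By Lemma 14, the pair therefore almost surely reaches a terminal phase or a dead configuration on $X$. Choose $T$ such that this happens within $T$ steps with probability at least $1-\varepsilon$.

Let $b=\max\{\rho,(T+1)\lambda\}$. Choose $N$ as in Lemma 15 and with $hN^2>2(T+1)$. The graph $X_N$ is connected by Lemma 12. During the first $T$ steps the offset has norm less than $N$, so it vanishes modulo $N$ only if it is zero. Hence the runs on $X$ and $X_N$ can be coupled to agree up to time $T$.

If a terminal phase occurs by time $T$, the run on $X_N$ fails, because at most $2(T+1)$ vertices have been visited. It remains to show that a dead configuration $\kappa$ reached by time $T$ is also dead on $X_N$.

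Suppose that some path on $X_N$ leads from $\kappa$ to a terminal phase. Cut it at the times when the offset is zero modulo $N$. Lift the first piece to $X$ starting at $\kappa$, and lift every other piece starting at offset $0$. Each lifted piece is a possible path on $X$. Its first step has the same distribution on both graphs, and its later steps start at offsets outside $N\mathbb Z^2$, where they are free.

Every lifted piece except possibly the last ends at an offset in $N\mathbb Z^2$. If that offset is not $0$, apply Lemma 15 to the part of the piece after its first step, which starts at an offset of norm at most $b$. This gives a possible path on $X$ with the same start and the same final phase, ending at offset $0$.

The pieces now fit together to a path on $X$ from $\kappa$ to a terminal phase. This contradicts that $\kappa$ is dead. So the run on $X_N$ fails with probability at least $1-\varepsilon$. ∎

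Combining Theorem 16 with Lemma 2, Theorem 6 and Corollary 7 gives the exact thresholds.

**Corollary 17.** *Let $0<\varepsilon<1$ and $\Delta\ge3$. For exploration with termination and error at most $\varepsilon$, a finite randomized agent needs exactly two pebbles on the graphs of maximum degree at most $\Delta$. A team of finite randomized agents needs exactly three members, both on these graphs and on all graphs.*
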